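\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\hal}{{(\alpha)}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf From Rellich's Identity to the Best Constants in\\[1mm]
Higher-Order Wirtinger-Sobolev Inequalities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
B\"ottcher and Widom found bounds and an asymptotic formula for the minimal Dirichlet
eigenvalue of $(-1)^\al d^{2\al}/dx^{2\al}$ on an interval. We give a short proof of
their theorem. The eigenvalue equation is tested against two functions, and the two
resulting identities are compared by the Cauchy-Schwarz inequality. No Green kernel,
orthogonal expansion, or pointwise estimate is needed.
\end{quote}

\section{{\large Introduction and statement of the theorem}}\label{S1}

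Each natural number $\al$ comes with a positive constant $c_\al$ that can be described
in several ways. We work with the first of the following descriptions.

\head{An eigenvalue problem.} Put $Lu=(-1)^\al u^{(2\al)}$, and let $c_\al$ be the
smallest eigenvalue of $L$ on $[0,1]$ under the boundary conditions
\begin{equation}
u^{(j)}(0)=u^{(j)}(1)=0 \quad \mbox{for} \quad 0 \le j \le \al-1. \label{bc}
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of real
$L^2(0,1)$. This is a regular self-adjoint problem \cite[Chapter 7]{CL}, and it is
positive because $(Lu,u)=\|u^\hal\|^2$. Thus $c_\al>0$ has a smooth real eigenfunction,
and Rayleigh's principle says that $c_\al \le (Lw,w)/(w,w)$ for all smooth $w\neq 0$
satisfying (\ref{bc}).

\head{Inequalities and matrices.} The number $1/c_\al$ is the best constant in the
Wirtinger-Sobolev inequality $\|u\|^2 \le C\|u^\hal\|^2$ under (\ref{bc}), and it is the
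norm of the Green operator of $L$. Moreover, the least eigenvalue of the $n\times n$
Toeplitz matrix with the symbol $|1-t|^{2\al}$ is asymptotic to $c_\al/n^{2\al}$ as
$n\to\infty$. These connections, and another one with least squares, are surveyed in
\cite[Section 2]{BW}. They play no part in our proof.

\medskip
Abbreviate
\[B_\al=\frac{(4\al)!\,[\al!]^2}{[(2\al)!]^2}.\]
The main theorem of B\"ottcher and Widom \cite{BW} states that
\begin{equation}
c_\al=\sqrt{8\pi\al}\left(\frac{4\al}{e}\right)^{2\al}
\left[1+O\left(\frac{1}{\sqrt{\al}}\right)\right], \qquad
\frac{4\al-2}{4\al^2-\al}\,B_\al \le c_\al \le \frac{4\al+1}{2\al+1}\,B_\al .
\label{bw}
\end{equation}
We prove it in the following stronger form.

\head{Theorem.} {\em For every $\al\ge 1$,
\begin{equation}
\frac{2\al-1}{\al}\,B_\al \le c_\al \le \frac{4\al+1}{2\al+1}\,B_\al, \label{bounds}
\end{equation}
and, as $\al\to\infty$,}
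\begin{equation}
c_\al=\sqrt{8\pi\al}\left(\frac{4\al}{e}\right)^{2\al}
\left[1+O\left(\frac{1}{\al}\right)\right]. \label{asy}
\end{equation}

The lower bound in (\ref{bounds}) is $(4\al-1)/2>1$ times the one in (\ref{bw}), so the
theorem contains all of (\ref{bw}). This strengthening is already available from work of
Kalyabin \cite{Kal}. Our contribution is the proof.

Section \ref{S2} reviews the earlier approaches and the sources of ours. Section \ref{S3}
contains the complete proof. In Section \ref{S4}, which is not needed for the theorem,
the same argument is used to sharpen the lower bound and to treat balls.

\section{{\large History of the theorem and of the method}}\label{S2}

\noindent{\bf The original proof.} B\"ottcher and Widom start from an integral formula
for the Green kernel. They localize the kernel near its peak, approximate it there by a
kernel of rank one, and estimate the norms of the remainders. This gives the asymptotics.
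Their lower bound requires a separate estimate of the kernel. Their upper bound comes from
the trial function $x^\al(1-x)^\al$. We keep this function, but evaluate its Rayleigh
quotient without Legendre polynomials.

\head{Pointwise estimates.} The closest earlier work is Kalyabin's \cite{Kal}. He
determined the sharp pointwise bounds for functions satisfying (\ref{bc}) and deduced
(\ref{asy}) from them. On $[0,1]$, the relevant bound reads
\begin{equation}
|u(x)|^2 \le \frac{[x(1-x)]^{2\al-1}}{(2\al-1)\,[(\al-1)!]^2}\,\|u^\hal\|^2, \label{kal}
\end{equation}
and its integral is the lower bound in (\ref{bounds}). The work in this approach lies in
(\ref{kal}). The coefficient is the diagonal of the Green kernel, so an extremal problem
has to be solved for each $x$. This can be done with the formula for the kernel or with
primitives of Legendre polynomials (see \cite{GS} for the latter). The proof below
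dispenses with this step and has no lemma in its place.

\head{Other approaches.} Katzav and Adda-Bedia \cite{KA} derived further terms of the
expansion by writing $L$ as an infinite matrix in a basis of associated Legendre
functions. Buoso and Freitas \cite{BF} obtained bounds for the ball in $\mathbb{R}^d$ by
means of an auxiliary eigenvalue problem. The quotient of their bounds tends to $2^{d/2}$.

\head{Rellich's identity.} Testing an eigenvalue equation against $xu'$ is Rellich's
device \cite{Rel}, and its higher-order versions are well known \cite{PS}. For membranes,
Kuttler and Sigillito \cite{KS} combined Rellich's identity with a bound for the normal
derivative in order to compare Dirichlet and Steklov-type eigenvalues; see also \cite{HS}.
Our argument follows this pattern. The point here is that the bound for the boundary
derivative comes from one explicit polynomial and is asymptotically lossless as
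$\al\to\infty$. We are not aware of an earlier use of this observation.

\section{{\large Proof of the theorem}}\label{S3}

Write $c=c_\al$, and let $u$ be a real eigenfunction with $Lu=cu$ and $\|u\|=1$. All the
integrals we have to evaluate are of the form
$\int_0^1x^m(1-x)^n\,dx=m!\,n!/(m+n+1)!$.

\head{The lower bound.} Let $v$ be smooth, with $v^{(j)}(0)=v^{(j)}(1)=0$ for
$0\le j\le\al-2$ (no condition if $\al=1$). Integration by parts gives
\[(u,Lv)-(Lu,v)=\sum_{j=0}^{2\al-1}(-1)^{\al+j}\Big[u^{(j)}v^{(2\al-1-j)}\Big]_0^1 .\]
The terms with $j<\al$ vanish because of $u$, and those with $j>\al$ vanish because
of $v$. Hence
\begin{equation}
(u,Lv-cv)=\Big[u^\hal v^{(\al-1)}\Big]_0^1 . \label{green}
\end{equation}

First take $v=xu'$. Since $v^{(j)}=xu^{(j+1)}+ju^{(j)}$, this function is admissible,
$v^{(\al-1)}(0)=0$, $v^{(\al-1)}(1)=u^\hal(1)$, and $Lv=cv+2\al cu$. So (\ref{green})
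becomes Rellich's identity
\begin{equation}
2\al c=[u^\hal(1)]^2. \label{rel}
\end{equation}

Next take for $v$ the admissible polynomial $p=x^\al(1-x)^{\al-1}$. Its degree is
$2\al-1$, so $Lp=0$. As $p^{(\al-1)}(0)=0$ and $|p^{(\al-1)}(1)|=(\al-1)!$, formula
(\ref{green}) yields
\begin{equation}
c\,|(u,p)|=(\al-1)!\,|u^\hal(1)|. \label{pol}
\end{equation}

By (\ref{rel}), (\ref{pol}), and the Cauchy-Schwarz inequality,
\[2\al\,[(\al-1)!]^2=c\,(u,p)^2\le c\,\|p\|^2=c\,\frac{(2\al)!\,(2\al-2)!}{(4\al-1)!}.\]
Therefore
\[c\ge\frac{2\al\,[(\al-1)!]^2\,(4\al-1)!}{(2\al)!\,(2\al-2)!}=\frac{2\al-1}{\al}\,B_\al .\]

\head{The upper bound.} The polynomial $w=x^\al(1-x)^\al$ satisfies (\ref{bc}), and $Lw$
is the constant $(2\al)!$. Consequently,
\[c\le\frac{(Lw,w)}{(w,w)}
=(2\al)!\,\frac{[\al!]^2}{(2\al+1)!}\,\frac{(4\al+1)!}{[(2\al)!]^2}
=\frac{4\al+1}{2\al+1}\,B_\al .\]

\head{The asymptotics.} Both coefficients of $B_\al$ in (\ref{bounds}) are $2+O(1/\al)$,
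and Stirling's formula gives
$2B_\al=\sqrt{8\pi\al}\,(4\al/e)^{2\al}\,[1+O(1/\al)]$. This proves (\ref{asy}) and
completes the proof. \hfill $\square$

\section{{\large Using the whole boundary}}\label{S4}

The proof above looks only at the endpoint $1$. We now see what is gained by using the
entire boundary.

\head{Both endpoints.} With $v=(x-1)u'$ in (\ref{green}) we find that $[u^\hal(0)]^2$ is
also equal to $2\al c$. Let $q=\ell(x)\,[x(1-x)]^{\al-1}$, where $\ell$ is the affine
function whose values at $0$ and $1$ are the signs of $u^\hal(0)$ and $(-1)^\al u^\hal(1)$,
respectively. Then $Lq=0$, and (\ref{green}) gives
\[c\,(u,q)=(\al-1)!\,\big(|u^\hal(0)|+|u^\hal(1)|\big)=2\,(\al-1)!\,\sqrt{2\al c}.\]
Since $|\ell|\le1$ on $[0,1]$, we have $(u,q)^2\le\|q\|^2\le[(2\al-2)!]^2/(4\al-3)!$. Thus
\begin{equation}
c_\al\ge\frac{8\al\,[(\al-1)!]^2\,(4\al-3)!}{[(2\al-2)!]^2}=\frac{8\al-4}{4\al-1}\,B_\al .
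\label{better}
\end{equation}
This is exactly $2\al$ times the lower bound in (\ref{bw}), and $2\al$ is the factor that
B\"ottcher and Widom observed to be missing from it. Together with the upper bound we get
\[8\le c_1\le10,\qquad 480\le c_2\le504,\qquad 60480\le c_3\le61776.\]
In general, the quotient of (\ref{better}) and the upper bound is $1-3/(16\al^2-1)$.
Keeping one more term in Stirling's formula, we obtain
\[c_\al=\sqrt{8\pi\al}\left(\frac{4\al}{e}\right)^{2\al}
\left[1-\frac{7}{48\al}+O\left(\frac{1}{\al^2}\right)\right],\]
which agrees with the expansion in \cite{KA} after rescaling the interval.

\head{Balls.} Let $\la$ be the first Dirichlet eigenvalue of $L=(-\Delta)^\al$ on the unit
ball of $\mathbb{R}^d$, $d\ge2$. Inner products and norms now refer to the ball. Let $u$ be
a real eigenfunction of norm $1$; by elliptic regularity, it is smooth up to the unit
sphere $S$. Put $r=|x|$ and $g=\partial_r^\al u|_S$.

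Suppose $v$ is smooth and its derivatives of order at most $\al-2$ vanish on $S$. Apply
Green's second identity $\al$ times. As before, the only boundary term that survives has
$\al$ derivatives on $u$ and $\al-1$ on $v$, and in it only the radial derivatives
contribute. So
\[(u,Lv-\la v)=\int_S g\,\partial_r^{\al-1}v .\]
The choice $v=x\cdot\nabla u$ gives $\int_Sg^2=2\al\la$.

Now let $h$ be the harmonic function with the boundary values $g$, and take
$v=(1-r^2)^{\al-1}h$. Then $Lv=0$, because $\Delta(r^{2k}h)$ is $r^{2k-2}$ times a
harmonic function for every harmonic $h$ and $k\ge1$. It follows that
$\la\,|(u,v)|=2^{\al-1}(\al-1)!\int_Sg^2$, that is, $|(u,v)|=2^\al\al!$. The spherical
means of the subharmonic function $h^2$ increase with $r$, whence
\[4^\al[\al!]^2\le\|v\|^2\le2\al\la\int_0^1(1-r^2)^{2\al-2}r^{d-1}\,dr
=\al\la\,\frac{(2\al-2)!\,\Gamma(d/2)}{\Gamma(2\al-1+d/2)} .\]
On the other hand, \cite[Theorem B]{BF} states that
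\[\la\le U:=\frac{4^\al\,[\al!]^2\,\Gamma(2\al+1+d/2)}{(\al+d/2)\,(2\al)!\,\Gamma(d/2)};\]
this is the Rayleigh quotient of $(1-r^2)^\al$. The two estimates combine to
\[\left(1-\frac{d(d+2)}{(4\al+d)(4\al+d-2)}\right)U\le\la\le U .\]
Hence, in every fixed dimension, the upper bound of Buoso and Freitas is asymptotically
exact, with a relative error $O(1/\al^2)$.

\end{document}
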